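\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=31mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}

\title{Conflict-Free Coloring of Dynamic Point Sets and Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study conflict-free colorings of a set of disks that changes over time. Disks are inserted and deleted, and every covered point of the plane must always lie in a disk whose color is unique among the disks containing that point. Recoloring is allowed, and we want both few colors and few recolorings.

We show that $O(\log n)$ colors can be maintained deterministically with $O(\log^4 n)$ recolorings per update in the worst case. The number of colors is optimal even for a fixed set of $n$ disks. The previous algorithm for disks, by de Berg and Markovic (2019), handles only insertions and uses $O(\log^3 n)$ colors.

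In the amortized sense, $O(\log n)$ recolorings per insertion and $O(\log^2 n)$ per deletion suffice. This holds in every range space with sparse Delaunay graphs, and in particular for pseudo-disks.

For intervals on a line that are never deleted, we obtain $O(\log n)$ colors with no recoloring at all. This is optimal, and improves the bound $O(\log^3 n)$ of Abam \emph{et al.} (2014).
\end{abstract}
\maketitle

\section{Introduction}

A coloring of a set of disks is \emph{conflict-free} if every point covered by the disks lies in one whose color no other disk containing that point has. For $n$ fixed disks there is a simple recipe using $O(\log n)$ colors. Give one color to a constant fraction of the disks, chosen so that they overlap each other only inside the remaining ones, and recurse on the rest. What happens when disks come and go? A single deletion may uncover many conflicts at once. Can we keep the number of colors small and still recolor only a few disks per update?

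We prove that we can, with asymptotically no more colors than in the static case. The model is described in Section~\ref{sec:model}. In Section~\ref{sec:margin}, we show that a color class of linear size can always be chosen with a \emph{margin}: any $x$ deletions create only $O(x)$ disjoint conflicts in it.

In Section~\ref{sec:main}, we use these classes to maintain $O(\log n)$ colors with $O(\log^2 n)$ amortized recolorings per update. The argument only needs the Delaunay graphs to be sparse. Its geometric consequences are listed in Section~\ref{sec:geom}.

In Section~\ref{sec:worst}, we give a second algorithm for disks. It also uses $O(\log n)$ colors, runs in polynomial time, and makes $O(\log^4 n)$ recolorings in \emph{every} update. We do not know whether the exponents $2$ and $4$ can be lowered.

Finally, in Section~\ref{sec:online}, we turn to intervals that are only inserted, and dispense with recoloring.

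\subsection*{Motivations and previous works.}

Conflict-free colorings were introduced by Even, Lotker, Ron, and Smorodinsky~\cite{ELRS} to model frequency assignment: disks are the ranges of base stations, and colors are frequencies. They proved that $O(\log n)$ colors suffice, and are sometimes necessary, both for disks with respect to points and for points with respect to disks. The recipe above works for many other ranges~\cite{S07}; see the survey~\cite{S13}.

When the objects arrive online and colors are final, $n$ colors may be needed for points with respect to disks~\cite{C+07}. This led to models with recoloring. Bar-Noy et al.~\cite{BCOS} handled insertions of points with respect to halfplanes, using $O(\log n)$ colors and $O(n)$ recolorings in total. De Berg et al.~\cite{B+19} introduced the fully dynamic problem, in which stations may also be removed. For intervals they obtained $O(\log n)$ colors with $O(\log n)$ recolorings per update.

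The closest work is that of de Berg and Markovic~\cite{BM19}, who considered the plane. They support deletions for unit squares, and in some other settings involving axis-parallel rectangles. For disks, and for regions of linear union complexity, they support only insertions, with $O(\log^3 n)$ colors and $O(\log n)$ recolorings per insertion in the worst case. This left open whether disks admit a fully dynamic coloring with polylogarithmically many colors and recolorings. To our knowledge, no such algorithm was known, even with amortized bounds.

A related approach is the semi-online method of Asinowski et al.~\cite{A+13}, who color points appearing on a line so that any $3k-2$ consecutive ones receive all $k$ colors. They postpone coloring decisions, and keep an upper bound on the \emph{gaps} of each color. Only when a gap overflows do they act, by coloring a point inside it. A second invariant gives the new gaps a margin, and this is what keeps later repairs possible. Our algorithms are similar in outline. Our gaps are ranges, our margin is measured in deletions, and it is what keeps repairs rare.

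We borrow several tools. Rebuilding sets of geometrically growing size goes back to Bentley and Saxe~\cite{BS80}, and spreading that work over time to Overmars and van Leeuwen~\cite{OL81}. The last step in the proof of Lemma~\ref{lem:margin} resembles expander pruning~\cite{SW19}. Lemma~\ref{lem:warn}, and the idea of reinserting points that a deletion endangers, are adapted from Chan's dynamic convex hull structure~\cite{C10}.

\section{Coloring dynamic sets}
\label{sec:model}

A \emph{range space} is a set of \emph{points} together with a family of subsets, called \emph{ranges}. A coloring of a finite set $S$ of points is \emph{conflict-free} if, for every range $R$ meeting $S$, some color appears exactly once in $R\cap S$. To color disks, we let the disks play the role of points. Each location in the plane then defines a range, consisting of the disks that contain it.

The \emph{Delaunay graph} $G(Q)$ of a finite set $Q$ joins $x$ and $y$ if $R\cap Q=\{x,y\}$ for some range $R$. The range space is \emph{sparse} if there is a constant $d\geq 1$ such that $G(Q)$ has at most $d|Q|$ edges for every finite $Q$. Hidden constants may depend on $d$, and $\log$ has base $2$.

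A \emph{dynamic set} is initially empty, and each \emph{update} inserts or deletes one point. A point that is deleted and inserted again counts as a new point. After every update the algorithm must present a conflict-free coloring of the present points. A \emph{recoloring} is a change in the color of a point. While an update is being processed, a point may have no color, and we then say that it is \emph{waiting}. To \emph{postpone} a point is to make it wait. No point is waiting when the update ends.

Two observations explain the shape of our algorithms. First, recoloring cannot be avoided. As noted in~\cite{B+19}, without it any two overlapping disks need different colors, because all the other disks could be deleted.

Second, a good static coloring can be very fragile. Take $m$ pairs of overlapping disks, with different pairs disjoint, inside one large disk. One color for the large disk and another for all the rest is conflict-free. Deleting the large disk then forces $m$ recolorings. So a color class should not rely on a few points to hide its conflicts.

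\section{Color classes with a margin}
\label{sec:margin}

Let $P$ be a finite set of points, and let $I\subseteq P$ be linearly ordered. A set $X\subseteq P$ \emph{exposes} a pair of points of $I$ if there is a range $R$ such that $(R\cap P)\setminus X$ is contained in $I$ and has this pair as its last two elements. Let $\nu(I,X)$ be the largest number of pairwise disjoint pairs exposed by $X$. Note that a pair exposed by $X$ is also exposed by every superset of $X$ that avoids the pair.

\begin{lemma}
\label{lem:margin}
For every sparse range space there are constants $0<\eps<1$ and $D$ such that every finite set $P$ has an ordered subset $I$ with $|I|\geq\eps|P|$ and
\[
\nu(I,X)\leq D|X|\qquad\text{for all } X\subseteq P.
\]
\end{lemma}

\begin{proof}
Put $m=|P|\geq 1$, and
\[
\eta=2^{-16},\qquad \Delta=\frac{8d}{\eta},\qquad s=\left\lfloor\frac{\eta m}{4\Delta}\right\rfloor,\qquad \eps=\frac{\eta}{16\Delta}.
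\]
If $s=0$ then $\eps m<1$, and a single point will do. Otherwise $s\geq 2\eps m$. Fix a constant $E\geq 4$ with $(eE/\eps)^{1/E}<2$. We first find a set that no small $X$ damages much.

\begin{claim}
\label{cl:random}
There is an ordered set $J\subseteq P$ of size $s$ such that $\nu(J,X)<s/8$ whenever $|X|\leq s/E$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:random}]
Draw $J=(x_1,\dots,x_s)$ from $P$ uniformly at random without replacement. Fix $X$, and let $Q_i=P\setminus(X\cup\{x_1,\dots,x_{i-1}\})$. Call $x_i$ \emph{bad} if one of the following holds:
\begin{itemize}
\item $x_i$ is a vertex of degree more than $\Delta$ in $G(Q_i)$;
\item for some $h<i$, the point $x_h$ is a vertex of degree at most $\Delta$ in $G(Q_h)$, and $x_i$ is its neighbor there.
\end{itemize}

Suppose that $X$ exposes $\{x_h,x_i\}$ by means of a range $R$, where $h<i$. All other points of $(R\cap P)\setminus X$ precede $x_h$, so $R\cap Q_h=\{x_h,x_i\}$. Thus the pair is an edge of $G(Q_h)$, and one of its points is bad. Hence $\nu(J,X)$ is at most the number of bad points.

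Given $x_1,\dots,x_{i-1}$, there are at least $m/2$ choices for $x_i$. At most $2dm/\Delta+s\Delta\leq\eta m/2$ of them are bad. So $x_i$ is bad with conditional probability at most $\eta$, and
\[
\Pr[\nu(J,X)\geq s/8]\leq 2^s\eta^{s/8}=2^{-s}.
\]
The number of sets $X$ of size at most $s/E$ is at most $(eEm/s)^{s/E}\leq(eE/\eps)^{s/E}<2^s$. A union bound finishes the proof.
\end{proof}

We now discard the part of $J$ that is cheap to damage. Choose $X_0\subseteq P$ maximizing $\nu(J,X_0)-E|X_0|$, and let $M_0$ be a largest family of disjoint pairs of $J$ exposed by $X_0$. The maximum is nonnegative and $|M_0|\leq s/2$, so $|X_0|\leq s/(2E)\leq s/8$. By the claim, $|M_0|<s/8$. Let $I$ be obtained from $J$ by removing $X_0$ and all points of the pairs in $M_0$. Then $|I|\geq s/2\geq\eps m$.

Let $X\subseteq P$, and let $M$ be a family of disjoint pairs of $I$ exposed by $X$. Since $I\subseteq J\setminus X_0$, these are also pairs of $J$ exposed by $X\cup X_0$. So are the pairs of $M_0$ that avoid $X$, and they are disjoint from the pairs of $M$. By the choice of $X_0$,
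\[
|M|+|M_0|-|X|\leq\nu(J,X\cup X_0)\leq |M_0|+E|X|.
\]
The lemma follows with $D=E+1$.
\end{proof}

\section{Coloring under insertion and deletion}
\label{sec:main}

In this section we count only colors and recolorings. The sets of Lemma~\ref{lem:margin} can be found by exhaustive search, and we make no claim about running time.

\begin{theorem}
\label{thm:main}
In every sparse range space, a deterministic algorithm maintains a conflict-free coloring that uses $O(\log m)$ colors whenever $m\geq 2$ points are present. If at most $n$ points are ever present at once, then $u$ insertions and $v$ deletions cause $O(u\log n+v\log^2 n)$ recolorings in total.
\end{theorem}

\begin{proof}
The colors are $1,2,\dots$. For $i\geq 0$, let $S_i$ be the set of present points that are waiting or have color at most $i$. A \emph{gap for color $i$} is a range containing no point of $S_{i-1}$.

Each color $i$ in use has a \emph{record} $(P_i,I_i)$, where $I_i$ is the ordered subset of $P_i$ given by Lemma~\ref{lem:margin}. We write $X_i$ for the set of points of $P_i$ deleted since the record was made. There are two invariants:

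\medskip
\emph{(a) every gap for color $i$ contains at most one point of color $i$;}

\smallskip
\emph{(b) all points of color $i$ belong to $I_i\setminus X_i$, and $P_i\setminus X_i\subseteq S_i$.}
\medskip

When no point is waiting, (a) says that the smallest color in each range appears once, so the coloring is conflict-free. Postponing a point preserves both invariants.

\medskip
\emph{Coloring the waiting points.}
Let $a_i=(1-\eps/2)^{1-i}$ for $i\geq 0$. At the end of an update, if some point is waiting, we perform the following \emph{flush}. Let $j\geq 1$ be the smallest index with $|S_j|\leq a_j$, and put $P_j=S_j$. For $i=j,j-1,\dots,1$, make a new record $(P_i,I_i)$, give color $i$ to the points of $I_i$, and put $P_{i-1}=P_i\setminus I_i$. By induction,
\begin{equation}
\label{eq:slack}
|P_{i-1}|\leq(1-\eps)a_i\leq a_{i-1}\qquad(1\leq i\leq j).
\end{equation}
Since $a_0<1$, the set $P_0$ is empty and every point is colored.

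For $i\leq j$ we now have $S_i=P_i$, so (b) holds. A gap violating (a) would give a pair exposed by the empty set, whereas $\nu(I_i,\emptyset)=0$. For $i>j$, neither $S_{i-1}$ nor the set of points of color $i$ has changed. Thus a flush preserves the invariants.

\medskip
\emph{Updates.}
An inserted point is made to wait, and we flush.

A deletion preserves (b), but may violate (a). As long as some gap for a color $i$ contains two or more points of color $i$, we \emph{repair} it by postponing the last two of them in the order of $I_i$. This process ends, and restores (a).

Next, let $N$ be the largest number of points present since the last \emph{reset}, or since the beginning. If fewer than $N/2$ points remain, we reset, by postponing all points and discarding all records. Finally we flush.

\medskip
\emph{Number of colors.}
In every flush we have
\begin{equation}
\label{eq:full}
|S_{j-1}|>a_{j-1}.
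\end{equation}
For $j\geq 2$ this follows from the choice of $j$, and for $j=1$ it holds because some point is waiting. Hence $a_{j-1}<N$ for all flushes since the last reset. At least $N/2$ points are present, so the bound on the number of colors follows.

\medskip
\emph{Number of recolorings.}
Let $L=O(\log n)$ be the least integer with $(1-\eps)a_L\geq n$. No color exceeds $L$. Consider the potential
\[
\Phi=\frac{2}{\eps}\sum_{i=1}^{L}\max\bigl\{0,\;|S_{i-1}|-(1-\eps)a_i\bigr\},
\]
which is initially zero. Inserting or postponing a point raises $\Phi$ by at most $2L/\eps$, and deleting one does not raise it.

A flush with index $j$ recolors at most $a_j$ points. Before the flush, the $j$th term contributes at least $\frac{2}{\eps}(a_{j-1}-(1-\eps)a_j)=a_j$ to $\Phi$, by~\eqref{eq:full}. After it, the first $j$ terms vanish by~\eqref{eq:slack}, and the others are unchanged. So the flush is paid for by the drop in $\Phi$. The number of recolorings is therefore at most $2L/\eps$ times the number of insertions and postponements.

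A reset postpones fewer points than were deleted since the previous reset. Resets thus account for at most $v$ postponements. It remains to count the repairs.

Suppose that we repair a gap $R$ for color $i$. By (b), the set $(R\cap P_i)\setminus X_i$ consists exactly of the points of color $i$ in $R$. So the postponed pair is exposed by $X_i$. No point receives color $i$ until the record is replaced, so the pairs postponed during the life of one record are disjoint.

Let $X_i$ now denote its value when the record is replaced or discarded, or when the updates end. At most $|X_i|$ of these pairs meet $X_i$. The others are exposed by $X_i$, so there are at most $D|X_i|$ of them. Each deletion adds a point to at most $L$ of the sets $X_i$. Hence there are at most $(D+1)Lv$ repairs in all, and the number of recolorings is $O(L(u+v+Lv))$.
\end{proof}

\section{Coloring with respect to disks and pseudo-disks}
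\label{sec:geom}

A \emph{lower halfspace} in $\mathbb R^3$ is the closed region below a nonvertical plane. Among $m$ points, halfspaces cut off $O(m)$ subsets of size two~\cite{CS89}, so this range space is sparse. It contains both problems on disks. For points with respect to disks, lift $(x,y)$ to $(x,y,x^2+y^2)$. For disks with respect to points, map the disk with center $(p,q)$ and radius $r$ to $(p,q,p^2+q^2-r^2)$. The disks containing $(x,y)$ are then those mapped into the lower halfspace
\[
\{(p,q,z): z\leq 2xp+2yq-x^2-y^2\}.
\]

A family of Jordan regions is a family of \emph{pseudo-disks} if any two of the boundaries meet at most twice. The Delaunay graph of a point set with respect to such a family is planar; see~\cite{K20}. Next, consider a family of Jordan regions in which any $m$ members have union complexity $O(m)$. Then the Delaunay graph of any $m$ members with respect to points has $O(m)$ edges~\cite{S07}. Pseudo-disks are an example. Theorem~\ref{thm:main} now gives the following.

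\begin{cor}
\label{cor:geom}
A conflict-free coloring with $O(\log n)$ colors can be maintained with $O(\log n)$ amortized recolorings per insertion and $O(\log^2 n)$ per deletion for:
\begin{itemize}
\item disks, pseudo-disks, or regions of linear union complexity, with respect to points;
\item points in the plane, with respect to disks or a fixed family of pseudo-disks;
\item points in $\mathbb R^3$, with respect to lower halfspaces.
\end{itemize}
\end{cor}

By the static lower bounds for disks~\cite{ELRS}, the number of colors is optimal in each of the three items.

\section{Bounding the cost of every update}
\label{sec:worst}

The algorithm of Section~\ref{sec:main} is occasionally expensive, for two reasons. Repairs may come in bursts, and a flush may involve most of the points. For lower halfspaces, and hence for disks, we can remove both obstacles. Throughout this section, $n\geq 4$ is a known upper bound on the number of points present at once.

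\begin{theorem}
\label{thm:worst}
For points in $\mathbb R^3$ with respect to lower halfspaces, a deterministic algorithm maintains a conflict-free coloring with $O(\log n)$ colors. Every update takes polynomial time and causes $O(\log^4 n)$ recolorings. The same holds for disks with respect to points, and for points with respect to disks.
\end{theorem}

We use shallow cuttings~\cite{M92,CT16}, in the following dual form. There is an integer constant $c$ with this property. For every finite $Q\subset\mathbb R^3$ and integer $k\geq 1$, one can compute in polynomial time a family of subsets of $Q$, called \emph{$k$-cells}, each of size at most $ck$ and of total size at most $c|Q|$. Whenever a lower halfspace contains at most $k$ points of $Q$, they all lie in one $k$-cell.

This yields a margin that gives advance notice of every conflict.

\begin{lemma}
\label{lem:warn}
There is a constant $0<\delta<1$ such that, for every nonempty set $P\subset\mathbb R^3$ of at most $n$ points, one can compute in polynomial time a set $I\subseteq P$ with $|I|\geq\delta|P|$ and a rule as follows. Each time a point of $P$ is deleted, the rule \emph{warns} $O(\log n)$ points of $I$. At all times, a lower halfspace containing two undeleted points of $P$ contains an undeleted point of $P$ that lies outside $I$ or has been warned.
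\end{lemma}

\begin{proof}
Let $m=|P|$, which we may assume is at least $2$. Put $\ell=\lceil\log m\rceil$ and $Q_\ell=P$. For $j=\ell,\dots,1$, let $\mathcal C_j$ be the family of $2^j$-cells of $Q_j$. Let $Q_{j-1}$ consist of the points of $Q_j$ that lie in at most $2c\ell$ of the cells of $\mathcal C_j,\dots,\mathcal C_\ell$, counted together. All the cells have total size at most $c\ell m$, so $|Q_0|\geq m/2$.

Join two points of $Q_0$ if they share a cell of $\mathcal C_1$. This graph has at most $c^2m$ edges. The greedy algorithm finds in it an independent set $I$ of size at least $\delta m$, where $\delta=1/(8c^2+2)$.

When a point $x$ is deleted, consider every $j$ and every cell $C\in\mathcal C_j$ with $x\in C\cap Q_{j-1}$. There are at most $2c\ell$ such cells. In each of them, warn $4c$ points of $C\cap I$ not warned before, or all of them if fewer remain.

Let $R$ be a lower halfspace with at least two undeleted points. By moving its boundary off the points, tilting it slightly and lowering it, we may assume that it retains exactly two of them, $q$ and $q'$, and gains no other point. If one of them is outside $I$, we are done. Otherwise, let $j\geq 1$ be the least index with $|R\cap Q_j|\leq 2^j$. It exists because $m\leq 2^\ell$. Some cell $C\in\mathcal C_j$ contains $R\cap Q_j$, and in particular $q$ and $q'$.

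Since $I$ is independent, $j\geq 2$. Therefore $|R\cap Q_{j-1}|>2^{j-1}$, and $C$ contains at least $2^{j-1}-1\geq 2^{j-2}$ deleted points of $Q_{j-1}$. As $4c\cdot 2^{j-2}\geq|C|$, all of $C\cap I$ has been warned.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Put $b=\lceil\log n\rceil$, let $K$ be the least integer with $b^K\geq n$, and put $\tau=2(K+1)$. Let $h$ be the least integer with $(1-\delta)^h\leq 1/(2\tau b)$. Then $h=O(\log\log n)$ and $h(K+1)=O(\log n)$.

We keep a list of \emph{classes}, ordered from top to bottom. Each class has a \emph{base} $P$, the set $I$ and the rule that Lemma~\ref{lem:warn} gives for $P$, and a color of its own. The points bearing this color are its \emph{members}. A point \emph{ranks above} a class if it is waiting or is a member of a higher class. For every class in the list we maintain:

\medskip
\emph{(c) every member is a point of $I$ that this class has not warned;}

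\smallskip
\emph{(d) every undeleted point of $P$ that lies outside $I$, or that this class has warned, ranks above the class.}
\medskip

Suppose that no point is waiting, and consider the highest class with a member in a given lower halfspace. It has only one member there, by Lemma~\ref{lem:warn} and (d). So the coloring is conflict-free.

Postponing a point preserves the invariants. An inserted point is made to wait. After a deletion, every class whose base contains the deleted point applies its rule, and we postpone all present points that it warns, wherever they are. This restores the invariants. To \emph{admit} a waiting point $x$ is to make it the member of a new top class with $P=I=\{x\}$, which again preserves them.

\medskip
\emph{Jobs.}
A \emph{job} replaces some consecutive classes, called \emph{old}, by at most $h$ new ones. Old classes never gain members. Let $P^1$ be the set of their members when the job starts. For $i=1,\dots,h$, as long as $P^i\neq\emptyset$, create a class with base $P^i$ and set $I^i$, and put $P^{i+1}=P^i\setminus I^i$. The new classes start without members. We place them directly below the old ones, with $I^1$ lowest, $I^2$ next, and so on. The invariants hold for them. The \emph{leftover} points, those of $P^1$ in no set $I^i$, number at most $|P^1|/(2\tau b)$.

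The job first postpones, one at a time, the leftover points that are still in old classes. It then empties the old classes from the bottom up, removing each from the list once it is empty and lowest. A \emph{move} takes a member $x$ of the lowest old class and makes it a member of the new class with $x\in I^i$.

A move preserves the invariants. Indeed, $x$ has stayed in its old class since the job started, so no new class has warned it. This gives (c). For (d), only the class that $x$ leaves and the new classes with index at least $i$ need checking. For the class it leaves, and for the one it joins, $x$ is an unwarned point of $I$. It is not in the base of any new class with index greater than $i$.

\medskip
\emph{The schedule.}
The list is divided into consecutive \emph{groups} $0,1,\dots,K$, from top to bottom. During an update we perform \emph{steps} as long as some point is waiting. Steps are numbered $t=0,1,2,\dots$ across all updates, and step $t$ does the following.
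\begin{enumerate}
\item For $k=K,\dots,1$ in this order, if $b^k$ divides $t$, transfer all classes of group $k-1$ to group $k$. Then admit one waiting point, into group $0$.
\item For every $0\leq k\leq K$ such that $b^k$ divides $t$, start a job on all classes of group $k$. Its new classes belong to group $k$.
\item Advance every unfinished job. If it still has leftover points in old classes, it postpones one of them when $\tau$ divides $t$, and idles otherwise. If it has none, it makes up to $2b$ moves.
\end{enumerate}

\begin{claim}
\label{cl:jobs}
Group $k$ never has more than $b^{k+1}$ members, and each of its jobs ends within $b^k$ steps.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:jobs}]
Group $k<K$ is emptied every $b^{k+1}$ steps. In between it receives points $b$ times, and by induction on $k$ it receives at most $b^k$ each time. Group $K$ has at most $n\leq b^K$ members.

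So a job of group $k$ has at most $b^k/(2\tau)$ leftover points. It postpones them within $b^k/2$ steps. In the remaining steps, at least $b^k/2$ of them, it has time for $b^{k+1}$ moves.
\end{proof}

Thus no transfer involves a group with an unfinished job, and concurrent jobs work on disjoint parts of the list. A group has at most $h$ classes after a job, $2h$ after it receives a transfer or an admission, and $3h$ during a job. Reusing the colors of removed classes, we need at most $3h(K+1)=O(\log n)$ colors.

Each class warns $O(\log n)$ points per deletion. Hence, in every update, $W=O(\log^2 n)$ points are waiting before its first step. In $w$ consecutive steps the jobs postpone at most $(w/\tau+1)(K+1)=w/2+K+1$ further points. Every step admits one point, so an update with $w$ steps satisfies
\[
w\leq W+w/2+K+1.
\]
This gives $w=O(\log^2 n)$. A step makes at most $1+2b(K+1)=O(\log^2 n)$ recolorings and takes polynomial time. The statements on disks follow from the maps of Section~\ref{sec:geom}.
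\end{proof}

\section{Coloring intervals without recoloring}
\label{sec:online}

We end with intervals on a line, colored with respect to points, that are inserted but never deleted. Here colors can be assigned at once and for good. Abam et al.~\cite{ARS} gave a deterministic online algorithm using $O(\log^3 n)$ colors, and showed that $\lfloor\log n\rfloor+1$ are needed; see also~\cite{B+19}. The bound $O(\log n)$ was known for nested intervals, and for randomized algorithms~\cite{B+19}. As in the online algorithm of~\cite{A+13}, we find a free color by the pigeonhole principle among a few neighbors.

\begin{prop}
\label{prop:online}
A deterministic online algorithm colors any $n$ intervals with at most $5(\log n+1)$ colors so that, at all times, the largest color covering any point covers it only once.
\end{prop}

\begin{proof}
The colors are pairs $(i,j)$, with \emph{level} $i\geq 1$ and $1\leq j\leq 5$, ordered lexicographically. For each level $i$ we label the points of the line. A point is labeled $\infty$ if it lies in an interval of level greater than $i$. Otherwise it is labeled with the largest $j$ such that it lies in an interval of color $(i,j)$, or with $0$ if there is none. An \emph{$i$-piece} is a maximal connected set on which this label is constant.

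A new interval $J$ takes the smallest level $i$ for which it meets at most four $i$-pieces. It gets a color $(i,j)$ such that $j$ labels none of them. This color was not the largest at any point of $J$, so the largest color remains unique everywhere.

Fix $i$, and follow the number of $i$-pieces, which is initially $1$. An interval of level less than $i$ does not change it. An interval of level $i$ raises it by at most $2$, because on that interval the new label is a function of the old one. An interval of level greater than $i$ replaces at least five pieces by at most three. Hence there are no more intervals of level greater than $i$ than of level $i$. The number of intervals of level at least $i$ is therefore at most $n/2^{i-1}$, and no level exceeds $\log n+1$.
\end{proof}

\end{document}
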